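\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\rev}{\rightleftharpoons}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Indirect diffusion in general reaction networks]{The indirect diffusion effect in general reaction networks: existence, equilibration and failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
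We study complex balanced mass action reaction--diffusion systems in which some species do not diffuse. The dimension, the diffusion coefficients and the reaction orders are arbitrary. First, we construct global renormalised solutions for a class of networks that includes all those whose immobile species occupy a conserved stock of sites. The key estimate says that, at almost every point of space, the concentrations are integrable in time to every power. Second, for any network, global solutions approach the positive equilibrium whenever the conservation laws allow no other equilibrium, constant or not. The rate is exponential under an algebraic coercivity condition, and no $L^p$ bound on the solution is needed. Third, the indirect diffusion effect can fail. We exhibit a detailed balanced, mass conserving network and an open set of strictly positive data for which solutions equilibrate exponentially if all species diffuse, whereas the mobile species die out if certain others are immobile. In particular, the global attractor conjecture is false for systems with immobile species.
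\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Reaction-diffusion systems with immobile species}
Many chemical systems contain substances that react but cannot move, such as adsorbed molecules, receptors, buffers and immobilised enzymes. Their concentrations obey an ordinary differential equation at each point of space. They are not smoothed by the evolution, and the entropy production does not see their gradients. One nevertheless expects reversible reactions to pass the mixing of the mobile species on to the immobile ones. This is the \emph{indirect diffusion effect}.

Einav, Morgan and Tang \cite{EMT20} established this effect for $\mathcal U_1+\mathcal U_2\rev\mathcal U_3+\mathcal U_4$ with $\mathcal U_4$ immobile, and asked what happens for general systems. We take up this question for complex balanced networks. The answer differs from the one known for full diffusion: immobile species can segregate in space, and segregated states can attract strictly positive solutions.

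\subsection{The setting of the problem}
Let $\Omega\subset\R^N$, $N\geq1$, be a bounded connected open set with smooth boundary, scaled so that $|\Omega|=1$. Consider $n$ species and finitely many reactions $y_r\to y_r'$, with $y_r,y_r'\in\N_0^n$ and rate constants $k_r>0$. The concentrations solve
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=f_i(u),\qquad \nabla u_i\cdot\nu|_{\partial\Omega}=0, & 1\leq i\leq m,\\
\partial_tu_i=f_i(u), & m<i\leq n,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
where $1\leq m<n$, $d_1,\dots,d_m>0$, and
\[
f(u)=\sum_rk_ru^{y_r}(y_r'-y_r),\qquad u^y=\prod_iu_i^{y_i}.
\]
We write $u=(a,v)$ and $f=(f^a,f^v)$ for the splitting into mobile and immobile components. Throughout, $u_0\in C^1(\overline\Omega;(0,\infty)^n)$. By standard parabolic theory there is a unique, strictly positive, local classical solution, which can be continued as long as it remains bounded.

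We always assume that the network is \emph{complex balanced}: there is $u_*\in(0,\infty)^n$ such that $\sum_{y_r=y}k_ru_*^{y_r}=\sum_{y_r'=y}k_ru_*^{y_r}$ for every $y$. This includes detailed balance. Let $\Psi(s,t)=s\log(s/t)-s+t$, with $\Psi(0,t)=t$ and $\Psi(s,0)=\infty$ for $s>0$, and set
\[
R(u)=\sum_rk_ru_*^{y_r}\,\Psi\big((u/u_*)^{y_r},(u/u_*)^{y_r'}\big),\qquad S=\operatorname{span}\{y_r'-y_r\}.
\]
The function $R\geq0$ is lower semicontinuous on $\R^n_+=[0,\infty)^n$, and $R(u)=0$ implies $f(u)=0$. For strictly positive $u$ one has $R(u)=-f(u)\cdot\log(u/u_*)$, and $R(u)=0$ exactly when $\log(u/u_*)\in S^\perp$; see \cite{HJ72,DFT17}.

Every $q\in S^\perp$ gives a conserved integral $\int_\Omega q\cdot u\,dx$. If $q$ belongs to
\[
\LL=\{q\in S^\perp:\ q_1=\dots=q_m=0\},
\]
then $q\cdot u$ is conserved at each point. The solution therefore stays in the class
\[
\CC=\Big\{u\in L^1(\Omega;\R^n_+):\ \int_\Omega(u-u_0)\,dx\in S,\quad u(x)-u_0(x)\perp\LL\ \text{ a.e.}\Big\},
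\]
and its immobile part takes values in the closed set
\[
\Sigma=\{v\in\R_+^{n-m}:\ (0,v)-u_0(x)\perp\LL\ \text{ for some }x\in\overline\Omega\}.
\]
We say that the network has \emph{finite capacity} if $\LL$ contains a vector $(0,\kappa)$ with all $\kappa_i>0$. This is the case when the immobile species are the free and occupied states of a fixed stock of sites. The set $\Sigma$ is then compact.

An \emph{equilibrium} is an element $u=(a,v)$ of $\CC$ with $a$ constant and $R(u)=0$ a.e. Note that $v$ may depend on $x$. By Lemma \ref{lem:equi} below there is exactly one positive equilibrium $u_\infty=(a_\infty,v_\infty)$. It is continuous, and it is constant if $\LL=\{0\}$. We define
\[
h=\sum_{i=1}^n\Psi(u_i,u_{i,\infty}),\qquad g=\sum_{i=1}^md_i\Psi(a_i,a_{i,\infty}),\qquad \Gamma=4\sum_{i=1}^md_i|\nabla\sqrt{a_i}|^2.
\]
Since $a_\infty$ is constant and $\log(u_\infty/u_*)\in S^\perp$, classical solutions satisfy
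\begin{equation}\label{eq:local}
\partial_th-\Delta g=-\Gamma-R(u),\qquad \nabla g\cdot\nu|_{\partial\Omega}=0.
\end{equation}
The relative entropy and its production are
\[
H(u)=\int_\Omega h\,dx,\qquad D(u)=\int_\Omega\big(\Gamma+R(u)\big)\,dx,
\]
with $D(u)=\infty$ unless all $\sqrt{a_i}$ belong to $H^1(\Omega)$.

\subsection{The current state of the art}
When all species diffuse, Fischer \cite{Fis15} constructed global renormalised solutions for reactions of any order. Fellner and Tang \cite{FT18}, following \cite{MHM15,DFT17}, proved that these converge exponentially in $L^1(\Omega)$ if no constant boundary equilibrium, that is, one with a vanishing component, is compatible with the conservation laws.

If boundary equilibria are present, one meets the global attractor conjecture, according to which positive solutions still converge to the positive equilibrium. For ordinary differential equations a proof was proposed in \cite{Cra15}, and machine-checked proofs appeared in 2026. We refer to \cite{OAI26,LNWH26}, and to \cite{LH26} for an account of the complex balanced case, due to Shah and Guo. Some fully diffusive systems with boundary equilibria are treated in \cite{DFT17,FT18,CJPT18}. Our proofs do not use the conjecture.

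With immobile species much less is known. Existence results include \cite{DFPV07,DF15,EMT20} for quadratic systems and \cite{GH05} for two-dimensional semiconductor models. Fischer's construction does not carry over as it stands, since renormalising in all the concentrations brings in the gradients of the immobile ones. The indirect diffusion effect has been proved for first order networks \cite{FPT17} and for particular nonlinear systems, see \cite{DF07,FLT18,EMT20,DH24}. The nonlinear results rely on bounds for the solution in $L^\infty(\Omega)$ or in other Lebesgue spaces. In \cite{EMT20} these bounds require two diffusion coefficients to be close when $N\geq3$. The extension to general systems is recorded as open in \cite[Section 5]{EMT20} and again in \cite[Section 1]{DPT24}.

\subsection{Main results and key ideas}
We renormalise in the mobile species only, and require the immobile species to solve their equations in the ordinary sense.

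\begin{definition}\label{def:sol}
A measurable $u:\Omega\times[0,\infty)\to\R^n_+$ with $u(0)=u_0$ is \emph{dissipative} if there is a set $J\subset[0,\infty)$ of full measure, containing $0$, such that for all $s<t$ in $J$
\begin{gather}
u(t)\in\CC,\qquad H(u(t))+\int_s^tD(u(\tau))\,d\tau\leq H(u(s)),\label{eq:E1}\\
\int_\Omega h(t)\psi\,dx\leq\int_\Omega h(0)\psi\,dx+\int_0^t\!\!\int_\Omega g\,\Delta\psi\,dx\,d\tau\label{eq:E2}
\end{gather}
for every $0\leq\psi\in C^2(\overline\Omega)$ with $\nabla\psi\cdot\nu=0$ on $\partial\Omega$. A dissipative $u$ is a \emph{global renormalised solution} if, in addition:
\begin{enumerate}[(i)]
\item for a.e.\ $x$, the function $f^v(u(x,\cdot))$ belongs to $L^1_{\rm loc}([0,\infty))$, and
\begin{equation}\label{eq:ode}
v(x,t)=v_0(x)+\int_0^tf^v(u(x,s))\,ds\qquad\text{for all }t\geq0;
\end{equation}
\item for every $\xi\in C^\infty(\R^m_+)$ that is constant outside a bounded set, and every $\psi\in C_c^\infty(\overline\Omega\times[0,\infty))$,
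\begin{equation}\label{eq:ren}
\begin{aligned}
&-\iint\xi(a)\partial_t\psi-\int_\Omega\xi(a_0)\psi(0)+\sum_{i\leq m}d_i\iint\nabla a_i\cdot\nabla\big(\partial_i\xi(a)\psi\big)\\
&\hspace{6cm}=\sum_{i\leq m}\iint f_i(u)\,\partial_i\xi(a)\psi .
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

By \eqref{eq:local}, every global classical solution is a global renormalised solution.

\begin{theorem}[Global existence]\label{thm:exist}
Assume that there are $\kappa\in(0,\infty)^{n-m}$, a constant $C$ and a continuous function $C(a)$ such that
\begin{equation}\label{eq:G}\tag{G}
\kappa\cdot f^v(a,v)\leq C(1+|a|^2+|v|),\qquad |f^a(a,v)|\leq C(a)(1+|v|)\qquad\text{on }\R^m_+\times\Sigma.
\end{equation}
Then \eqref{eq:sys} has a global renormalised solution, and for a.e.\ $x\in\Omega$
\begin{equation}\label{eq:fibre}
\int_0^T|u(x,t)|^p\,dt<\infty\qquad\text{for all }T,p\in[1,\infty).
\end{equation}
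\end{theorem}

Condition \eqref{eq:G} holds for every network of finite capacity, whatever the order of its reactions, because then $\kappa\cdot f^v=0$ and $\Sigma$ is compact. It also holds for the system of \cite{EMT20}.

Our second result does not require \eqref{eq:G}. It uses the following two conditions.
\begin{enumerate}
\item[(U)] The class $\CC$ contains no equilibrium other than $u_\infty$.
\item[(C)] There are $\eta>0$ and a compact set $\mathcal K\subset(0,\infty)^{n-m}$ such that
\[
R(a,v)\geq\eta\,(1+|v|)\log(e+|v|)\qquad\text{if }|a-a_\infty|\leq\eta\text{ and }v\in\Sigma\setminus\mathcal K.
\]
\end{enumerate}
Equilibria are stationary solutions, so (U) is necessary if $u_\infty$ is to attract all of $\CC$.

\begin{theorem}[Indirect diffusion effect]\label{thm:conv}
Assume {\rm(U)} and let $u$ be dissipative. Then
\begin{equation}\label{eq:qual}
\lim_{t\to\infty}\int_t^{t+1}\norm{u(s)-u_\infty}_{L^1(\Omega)}ds=0.
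\end{equation}
If {\rm(C)} also holds, there are $C,\lambda>0$, depending only on $\Omega$, the network, the $d_i$ and $u_0$, such that
\begin{equation}\label{eq:exp}
\norm{u(t)-u_\infty}^2_{L^1(\Omega)}\leq CH(u(t))\leq CH(u_0)e^{-\lambda t}\qquad\text{for a.e. }t>0.
\end{equation}
If $v$ stays in a closed set $\Sigma'\subset\Sigma$, then {\rm(C)} is needed only on $\Sigma'$, and the constants depend on $\Sigma'$ as well.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[\rm(a)]
\item Let the network have finite capacity. Assume {\rm(U)}, and that $R(a_\infty,v)>0$ whenever $v\in\Sigma$ has a vanishing component. Then global renormalised solutions exist, and all of them satisfy \eqref{eq:exp}.
\item Let the network be one reversible reaction $y\rev y'$, with $y,y'\neq0$, in which each species occurs on exactly one side. Then {\rm(U)} and {\rm(C)} hold for every $u_0$ and every choice of the immobile species.
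\end{enumerate}
\end{corollary}

In view of \cite{FT18}, one might hope that it suffices to check (U) for constant equilibria. In view of the global attractor conjecture, one might even hope to drop (U) for strictly positive data. Both statements are false, even for bounded classical solutions.

\begin{theorem}[Failure of the indirect diffusion effect]\label{thm:fail}
There is a network of reversible reactions between three mobile and eight immobile species, with all rate constants equal to one, with a conserved total mass and with $\LL=\{0\}$, which has the following property. For every $\Omega$ and all $d_1,d_2,d_3>0$ there is a non-empty open set of strictly positive data in $C^1(\overline\Omega;\R^{11})$ for which
\begin{enumerate}[\rm(i)]
\item $u_\infty$ is constant, and it is the only constant equilibrium in $\CC$;
\item the classical solution is global and bounded, and it converges uniformly to a non-constant equilibrium in which all mobile species vanish.
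\end{enumerate}
\end{theorem}

\begin{remark}
Give the eight immobile species any positive diffusion coefficients. By (i) and \cite[Theorem 1.1]{FT18}, the solutions with the same data then converge exponentially to $u_\infty$. The failure is thus caused by immobility alone. If one only wants to disprove the global attractor conjecture for \eqref{eq:sys}, four species suffice; see Remark \ref{rem:four}.
\end{remark}

We now describe the ideas behind the three theorems.

\emph{Convergence.} The entropy production does not control large immobile concentrations at points where a mobile species is far from its mean. In \cite{EMT20} such points are handled by an $L^{N/2}(\Omega)$ bound and the Sobolev inequality. We use instead that \eqref{eq:local} gives $h(t)\leq h(0)+\Delta\int_0^tg$. This makes $h(t)$ an admissible weight in a Hardy inequality, with a constant of order $1+\int_0^tH$. The resulting inequality $H\leq C(1+\int_0^tH)D$ closes by itself. Integration in time is a device of Kanel \cite{Kan90}, see also \cite{FMT20}. Compactness proofs of entropy inequalities go back to \cite{GGH96}, and the splitting of $\Omega$ into a good and a bad set is in the spirit of \cite{FT18}.

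\emph{Existence.} To pass to the limit in \eqref{eq:ode}, we need polynomials in $a(x,\cdot)$ to be integrable in time, but only for most points $x$. Near a point where the maximal function of the total dissipation is finite, we show that averages of the entropy density grow more slowly than any power of the inverse radius. This yields \eqref{eq:fibre}. The remaining steps use the duality estimate of \cite{PS00,DFPV07} and a variant of the truncation in \cite{Fis15}.

\emph{Failure.} Two immobile species $P$ and $Q$ annihilate each other. The survivor has arbitrarily small concentration near the interface $\{p_0=q_0\}$. There a catalyst converts the mobile species $A$ into six molecules of the survivor, and this conversion is almost irreversible. The survivor destroys the catalyst before the reverse reaction can matter. The active layer therefore shrinks towards the interface, but it never disappears, and it absorbs $A$ for all time.

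\medskip
\noindent{\bf Structure of the paper.} Section \ref{sec:entropy} develops the entropy method and proves Theorem \ref{thm:conv} and Corollary \ref{cor}. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}, and Theorem \ref{thm:fail} in Section \ref{sec:fail}. Section \ref{sec:remarks} lists what remains open.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item $\Omega_T=\Omega\times(0,T)$, $\fint$ denotes an average, and $H_0=H(u_0)$.
\item $\Pi_X$ is the orthogonal projection onto a subspace $X\subset\R^n$. Products, quotients, roots, exponentials and logarithms of vectors are taken componentwise.
\item In Sections \ref{sec:entropy} and \ref{sec:exist}, $C$ and $c$ are positive constants that may depend on $\Omega$, the network, the $d_i$ and $u_0$. Any further dependence is indicated.
\end{itemize}

\section{Indirect diffusion and the entropy method}\label{sec:entropy}

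\subsection{The positive equilibrium}
We first adapt the classical convex minimisation argument, see \cite{HJ72}, to pointwise conservation laws.

\begin{lemma}\label{lem:equi}
There is an equilibrium $u_\infty\in C(\overline\Omega;(0,\infty)^n)$. It is constant if $\Pi_\LL u_0$ is constant. No other equilibrium has all its components positive almost everywhere.
\end{lemma}

\begin{proof}
Let $F(x,\theta)=\sum_i(u_{*,i}e^{\theta_i}-u_{0,i}(x)\theta_i)$. Its Hessian in $\theta$ is positive definite, and $F\geq c|\theta|-C$. For $\lambda\in S^\perp\cap\LL^\perp$, the function $F(x,\lambda+\cdot)$ has a unique minimiser $\mu(x,\lambda)$ in $\LL$. This minimiser depends on $x$ only through $\Pi_\LL u_0(x)$, and it is $C^1$ by the implicit function theorem. The function
\[
\lambda\mapsto\int_\Omega F\big(x,\lambda+\mu(x,\lambda)\big)\,dx\geq c|\lambda|-C
\]
attains its minimum on $S^\perp\cap\LL^\perp$. At a minimiser, put $u_\infty=u_*e^{\lambda+\mu}$. The optimality conditions say that $u_\infty-u_0\perp\LL$ pointwise and that $\int_\Omega(u_\infty-u_0)\perp S^\perp\cap\LL^\perp$. Hence $u_\infty\in\CC$. Its mobile part is constant, and $R(u_\infty)=0$.

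If $u$ is another positive equilibrium, then $\log(u/u_\infty)$ takes values in $S^\perp$ and has constant mobile part. It thus differs from a constant $\lambda'\in S^\perp$ by an $\LL$-valued function. Therefore
\[
\int_\Omega(u-u_\infty)\cdot\log(u/u_\infty)\,dx=\lambda'\cdot\int_\Omega(u-u_\infty)\,dx=0,
\]
which forces $u=u_\infty$.
\end{proof}

\subsection{The entropic inequalities}
The main result of this subsection is the following functional inequality.

\begin{proposition}\label{prop:eep}
Assume {\rm(U)} and {\rm(C)}. Let $u\in\CC$ satisfy $H(u)\leq H_0$, and let $B\geq1$ be such that
\begin{equation}\label{eq:weight}
\int_\Omega h\varphi^2dx\leq B\norm{\varphi}^2_{H^1(\Omega)}\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Then $H(u)\leq CB\,D(u)$, with $C$ independent of $u$ and $B$.
\end{proposition}

We begin with a qualitative statement. The immobile components have no compactness in space, and we replace it by Artstein's form of Fatou's lemma \cite{Art79}: \emph{if $F_k:\Omega\to\R^l$ are uniformly integrable and $\int_\Omega F_k$ converges, there is an integrable $F$ such that $\int_\Omega F=\lim\int_\Omega F_k$ and, for a.e.\ $x$, $F(x)$ is a limit point of $(F_k(x))_k$.}

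\begin{lemma}\label{lem:compact}
Assume {\rm(U)}. For every $\sigma>0$ there is $\delta>0$ such that $u\in\CC$, $H(u)\leq H_0$ and $D(u)\leq\delta$ imply $\norm{u-u_\infty}_{L^1(\Omega)}\leq\sigma$.
\end{lemma}

\begin{proof}
Otherwise there are $u^k\in\CC$ with $H(u^k)\leq H_0$, $D(u^k)\to0$ and $\norm{u^k-u_\infty}_{L^1}\to\ell>0$. The entropy bound makes $(u^k)$ uniformly integrable. Along a subsequence, $\int_\Omega u^k$ converges and $R(u^k)\to0$ a.e. By the Poincar\'e--Wirtinger inequality for $\sqrt{a^k}$, we may also assume that $a^k$ converges a.e.\ to a constant.

Apply Artstein's lemma to $F_k=(u^k,|u^k-u_\infty|)$. The function it provides has the form $(\hat u,|\hat u-u_\infty|)$. Both constraints defining $\CC$ pass to $\hat u$. The mobile part of $\hat u$ is constant, and $R(\hat u)=0$ a.e.\ by lower semicontinuity. Thus $\hat u$ is an equilibrium with $\norm{\hat u-u_\infty}_{L^1}=\ell$, contrary to (U).
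\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eep}]
We may assume that $\eta<\min_ia_{i,\infty}$ and that $\mathcal K$ contains a neighbourhood of $v_\infty(\overline\Omega)$. Set
\[
G=\{x:\ |a(x)-a_\infty|\leq\eta,\ v(x)\in\mathcal K\},\qquad b_i=\Big(\int_\Omega\sqrt{a_i}\,dx\Big)^2,
\]
and write $D=D(u)$. By Lemma \ref{lem:compact} there is $\delta>0$ such that $D\leq\delta$ implies $|G|\geq\frac12$ and $|b-a_\infty|\leq\eta/2$. If $D>\delta$, then $H(u)\leq H_0D/\delta$. We therefore assume $D\leq\delta$. Note that
\begin{equation}\label{eq:PW}
\big\|\sqrt a-\sqrt b\big\|_{H^1(\Omega)}^2\leq CD.
\end{equation}

\emph{The complement of $G$.} Where $|a-a_\infty|>\eta$, we have $|\sqrt a-\sqrt b|\geq c$. On the rest of $\Omega\setminus G$, condition (C) gives $1+h\leq CR(u)$. By \eqref{eq:weight} and \eqref{eq:PW},
\begin{equation}\label{eq:bad}
\int_{\Omega\setminus G}(1+h)\,dx\leq C\int_\Omega(1+h)\big|\sqrt a-\sqrt b\big|^2dx+CD\leq CBD.
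\end{equation}

\emph{The set $G$.} Here $p=\log(u/u_\infty)$ satisfies $|p|\leq C$. Consequently
\[
c|u-u_\infty|^2\leq h\leq(u-u_\infty)\cdot p,\qquad R(u)\geq c\sum_r|(y_r'-y_r)\cdot p|^2\geq c|\Pi_Sp|^2.
\]
The linear map $\mathcal Tp=(\Pi_Sp,p_1,\dots,p_m)$ has kernel $\LL$. With $\tau=(0,\log(b/a_\infty))$, the last display and \eqref{eq:PW} give $\int_G|\mathcal Tp-\tau|^2\leq CD$. Let $\bar p=\fint_Gp$. Then $|\mathcal T\bar p-\tau|^2\leq CD$, and in particular $|\Pi_S\bar p|^2\leq CD$. Hence $\lambda=\Pi_{S^\perp}\bar p$ satisfies $|\lambda|\leq C$ and
\[
\int_G|\Pi_{\LL^\perp}(p-\lambda)|^2dx\leq C\int_G|\mathcal T(p-\lambda)|^2dx\leq CD.
\]
Since $u-u_\infty\perp\LL$ pointwise and $\lambda\cdot\int_\Omega(u-u_\infty)=0$, we obtain
\begin{align*}
\int_Gh\,dx&\leq\int_G(u-u_\infty)\cdot\Pi_{\LL^\perp}(p-\lambda)\,dx-\int_{\Omega\setminus G}(u-u_\infty)\cdot\lambda\,dx\\
&\leq C\Big(D\int_Gh\,dx\Big)^{1/2}+C\int_{\Omega\setminus G}(1+h)\,dx.
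\end{align*}
Young's inequality and \eqref{eq:bad} complete the proof.
\end{proof}

\begin{remark}
Some information beyond the conserved masses is needed. For the reaction of \cite{EMT20} with $N\geq2$, take smooth $\eta_k\to1$ in $H^1(\Omega)$ that vanish on balls $B_k\subset\Omega$. Put $u_1=u_3=\eta_k^2/\int_\Omega\eta_k^2$, $u_2=1$ and $u_4=1+\mathbf 1_{B_k}/|B_k|$. The masses do not depend on $k$ and $D(u)\to0$, but the variance of $\sqrt{u_4}$ tends to $1$. So the inequality asked for in the last question of \cite[Section 5]{EMT20} is false as a functional inequality with a constant depending only on the masses.
\end{remark}

The evolution supplies \eqref{eq:weight} through the next lemma. Its last step is the classical derivation of a Hardy inequality from a positive supersolution.

\begin{lemma}\label{lem:hardy}
Let $h,w\in L^1(\Omega)$ be non-negative and let $M>0$. Assume that $\int_\Omega h\psi\leq M\int_\Omega\psi+\int_\Omega w\Delta\psi$ for all $\psi$ as in \eqref{eq:E2}. Then
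\[
\int_\Omega h\varphi^2dx\leq C\big(M+\norm{w}_{L^1(\Omega)}\big)\norm{\varphi}^2_{H^1(\Omega)}\qquad\text{for all }\varphi\in H^1(\Omega),
\]
with $C$ depending only on $\Omega$.
\end{lemma}

\begin{proof}
Let $h_s=e^{s\Delta}h$ and $w_s=e^{s\Delta}w$, where $e^{s\Delta}$ is the Neumann heat semigroup. The hypothesis gives $0\leq h_s\leq M+\Delta w_s$. In particular $\partial_sw_s\geq-M$, so for $0<s\leq1$
\[
0\leq w_s\leq w_1+M\leq\beta:=C\norm{w}_{L^1(\Omega)}+M.
\]
The function $\omega=2\beta-w_s$ takes values in $[\beta,2\beta]$, and $h_s\leq M-\Delta\omega$. Multiplying by $\varphi^2/\omega$ and integrating, we find
\[
\frac1{2\beta}\int_\Omega h_s\varphi^2\leq\int_\Omega\varphi^2+\int_\Omega\Big(\frac{2\varphi\nabla\varphi\cdot\nabla\omega}{\omega}-\frac{\varphi^2|\nabla\omega|^2}{\omega^2}\Big)\leq\norm{\varphi}^2_{H^1(\Omega)}.
\]
Now let $s\to0$ and use Fatou's lemma.
\end{proof}

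\subsection{Convergence to equilibrium}
\begin{proof}[Proof of Theorem \ref{thm:conv}]
By \eqref{eq:E1}, $\norm{u(t)}_{L^1}$ is bounded on $J$, and the set $\{t:D(u(t))>\delta\}$ has finite measure for each $\delta>0$. Thus \eqref{eq:qual} follows from Lemma \ref{lem:compact}.

Now assume (C). Write $H(t)=H(u(t))$ and $Y(t)=\int_0^tH(s)\,ds$. For $t\in J$, inequality \eqref{eq:E2} lets us apply Lemma \ref{lem:hardy} with $w=\int_0^tg$ and $M=1+\norm{h(0)}_{L^\infty}$. As $\norm{w}_{L^1}\leq CY(t)$, we obtain \eqref{eq:weight} with $B=C(1+Y(t))$. Proposition \ref{prop:eep} then gives
\[
H(t)\leq C_1\big(1+Y(t)\big)D(u(t)).
\]
Dividing by $1+Y$ and integrating yields
\[
\log(1+Y(t))\leq C_1\int_0^tD(u(s))\,ds\leq C_1H_0.
\]
Therefore $D(u(t))\geq\lambda H(t)$ on $J$, with $\lambda=C_1^{-1}e^{-C_1H_0}$. Since $H$ is non-increasing on $J$, \eqref{eq:E1} implies $(1+\lambda(t-s))H(t)\leq H(s)$ for $s<t$ in $J$. Iterating over finer and finer partitions gives $H(t)\leq H_0e^{-\lambda t}$.

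The first inequality in \eqref{eq:exp} follows from $\Psi(s,t)\geq(\sqrt s-\sqrt t)^2$ and the Cauchy--Schwarz inequality. Finally, (C) was used only at values taken by $u$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Sigma'\subset\Sigma$ be compact, and suppose that $R(a_\infty,v)>0$ whenever $v\in\Sigma'$ has a vanishing component. By lower semicontinuity, $R\geq c$ in a neighbourhood of this compact set of points. Hence (C) holds on $\Sigma'$. Together with Theorems \ref{thm:exist} and \ref{thm:conv}, this proves (a).

For (b), write $y'-y=(\gamma^a,\gamma^v)$. Elements of $\Sigma$ have the form $v_0(x)+s\gamma^v$. Elements of $\CC$ satisfy $v=v_0+s(x)\gamma^v$ and $\int_\Omega a=\int_\Omega a_0+\bar s\gamma^a$, where $\bar s=\int_\Omega s$.

Suppose that a mobile reactant vanishes at an equilibrium. Then $\bar s>0$, so the mobile products are positive. Since $R=0$, some immobile product vanishes at a.e.\ $x$. This gives $s<0$ a.e., a contradiction. By symmetry, all mobile components of an equilibrium are positive.

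Next let $a>0$, $v\in\Sigma$ and $R(a,v)=0$. If a component of $v$ vanished, then both an immobile reactant and an immobile product would vanish, which requires $s>0$ and $s<0$ at once. So $v>0$. This proves (U), by Lemma \ref{lem:equi}, and it proves (C) on bounded parts of $\Sigma$.

If $\Sigma$ is unbounded, all immobile species lie on one side, say in $y'$. For $a$ near $a_\infty$ and large $v\in\Sigma$, we then have $u^{y'}\geq c|v|$ and $u^y\leq C$. Hence $R\geq c|v|\log|v|$.
\end{proof}

\section{Global existence of solutions}\label{sec:exist}
Throughout this section we assume \eqref{eq:G}. Replace $f$ in \eqref{eq:sys} by $f^\eps=f/(1+\eps|f|)$. This nonlinearity is bounded and is a positive multiple of $f$. The modified system therefore has a global, strictly positive classical solution $u^\eps=(a^\eps,v^\eps)$, with $u^\eps(t)\in\CC$. It satisfies \eqref{eq:local} with $R/(1+\eps|f|)$ in place of $R$. No constant below depends on $\eps$.

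The main estimate of this section is the following.

\begin{proposition}\label{prop:fibre}
Let $T>0$ and $K\geq1$. There are measurable sets $\Omega_{K,\eps}\subset\Omega$ with $|\Omega\setminus\Omega_{K,\eps}|\leq C(T)/K$ such that, for every $p\in[1,\infty)$,
\[
\sup_{t\leq T}|v^\eps(x,t)|+\int_0^T|a^\eps(x,t)|^p\,dt\leq C(p,K,T)\qquad\text{for all }x\in\Omega_{K,\eps}.
\]
\end{proposition}

In the next two subsections we omit the index $\eps$.

\subsection{Auxiliary results}
\begin{lemma}\label{lem:aux}
Let $V(x)=\sup_{t\leq T}|v(x,t)|$. Then $H(u(t))+\int_0^t\int_\Omega\Gamma\leq H_0$ for all $t$, and
\begin{gather}
V(x)\leq C(T)\Big(1+\int_0^T|a(x,t)|^2dt\Big),\label{eq:V}\\
\int_{\Omega_T}g^2\,dx\,dt+\int_\Omega V\log^2(e+V)\,dx\leq C(T).\label{eq:dual}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows by integrating \eqref{eq:local}. The bound \eqref{eq:V} follows from \eqref{eq:G} and Gronwall's lemma for $\kappa\cdot v$.

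For \eqref{eq:dual} we use the duality argument of \cite{PS00,DFPV07}. With $w=\int_0^tg$, we have $\int_\Omega(h\psi+\nabla w\cdot\nabla\psi)\leq\int_\Omega h(0)\psi$ for $0\leq\psi\in H^1(\Omega)$. Take $\psi=g=\partial_tw$ and integrate in time:
\[
\int_{\Omega_T}hg+\frac12\int_\Omega|\nabla w(T)|^2\leq\norm{h(0)}_{L^\infty}\int_{\Omega_T}g\leq CT.
\]
Since $g\leq Ch$, this bounds $g$, and hence $|a|\log(e+|a|)$, in $L^2(\Omega_T)$. The bound on $V$ follows from \eqref{eq:V} and Jensen's inequality for the convex function $s\log^2(e+s)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fibre}}
Set
\[
z=\Big(e^2+\sum_ia_i\Big)^{1/2},\qquad \Phi(z)=z^2\log z,\qquad W=(1+V)\log(e+V).
\]
The function $\Phi$ is convex and increasing on $[e,\infty)$, and
\begin{equation}\label{eq:compare}
|\nabla z|^2\leq C\Gamma,\qquad g\leq C\Phi(z),\qquad c\,\Phi(z)\leq1+h\leq C(\Phi(z)+W).
\end{equation}
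By Lemma \ref{lem:aux}, the function $\omega=W+\int_0^T|\nabla z|^2dt$ is bounded in $L^1(\Omega)$. Put $r_0=1/K$ and
\[
\Omega_{K,\eps}=\Big\{x:\ B_{r_0}(x)\subset\Omega,\quad \fint_{B_r(x)}\omega\leq K\ \text{ for all }r\leq r_0\Big\}.
\]
The Hardy--Littlewood maximal inequality gives $|\Omega\setminus\Omega_{K,\eps}|\leq C(T)/K$.

Fix $x\in\Omega_{K,\eps}$ and write $B_r=B_r(x)$. For $r\leq r_0$ define
\[
z_r(t)=\fint_{B_r}z,\qquad \gamma_r(t)=\fint_{B_r}|\nabla z|^2,\qquad E(r)=\sup_{t\leq T}\fint_{B_r}\Phi(z).
\]
Then $\int_0^T\gamma_r\,dt\leq K$ and $E(r_0)\leq CK^N$. By Jensen's inequality, $1\leq z_r^2\leq\Phi(z_r)\leq E(r)$.

\medskip
\noindent\textbf{Step 1: a local entropy estimate.} Let $2\rho\leq r_0$, and choose a cut-off function with $\mathbf 1_{B_\rho}\leq\chi\leq\mathbf 1_{B_{2\rho}}$ and $|\Delta\chi|\leq C\rho^{-2}$. By \eqref{eq:local}, for $s<t$,
\[
\int\chi h(t)\leq\int\chi h(s)+C\rho^{-2}\int_s^t\!\!\int_{B_{2\rho}}\Phi(z).
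\]
If $t\leq\rho^2$, we take $s=0$ and use that $h(0)$ is bounded. Otherwise we average over $s\in(t-\rho^2,t)$. With $I_t=(\max\{0,t-\rho^2\},t)$, \eqref{eq:compare} gives
\begin{equation}\label{eq:step1}
E(\rho)\leq CK+C\sup_{t\leq T}\rho^{-2}\int_{I_t}\fint_{B_{2\rho}}\Phi(z).
\end{equation}

\noindent\textbf{Step 2: passing to a much smaller ball.} Let $r\leq r_0$, $\zeta=|z-z_r|$ and $\delta=1/N$. Distinguishing the cases $z\leq2z_r$ and $z>2z_r$, we see that
\[
\Phi(z)\leq8\Phi(z_r)+C\zeta^{2+\delta}.
\]
Define $q$ by $\frac1q=\frac12-\frac\delta4$. This exponent is admissible in the Sobolev--Poincar\'e inequality in every dimension. By H\"older's inequality,
\[
\fint_{B_r}\zeta^{2+\delta}\leq\Big(\fint_{B_r}\zeta^q\Big)^{2/q}\Big(\fint_{B_r}\zeta^2\Big)^{\delta/2}\leq Cr^2\gamma_r(t)\,E(r)^{1/2}.
\]
We insert these bounds in \eqref{eq:step1} with $\rho=\theta r$ and $0<\theta\leq\frac12$. This gives
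\[
E(\theta r)\leq CK+CE(r)+C\theta^{-N-2}KE(r)^{1/2}\leq C_0E(r)+C\theta^{-2N-4}K^2.
\]
The essential point is that $C_0\geq2$ \emph{does not depend on $\theta$}. With $r_j=\theta^jr_0$, iteration yields $E(r_j)\leq C(\theta,K)C_0^j$. Hence
\begin{equation}\label{eq:slow}
z_{r_j}(t)\leq A\,C_0^{j/2}\qquad\text{for all }t\leq T,\ j\geq0,
\end{equation}
with $A=A(\theta,K)$.

\medskip
\noindent\textbf{Step 3: from averages to the point $x$.} The Poincar\'e inequality gives $|z_{r/2}-z_r|\leq Cr\gamma_r^{1/2}$. Since $z$ is continuous, summation over dyadic radii shows that
\[
\norm{z(x,\cdot)-z_r}_{L^2(0,T)}\leq Cr\sqrt K.
\]
By \eqref{eq:slow} and Chebyshev's inequality,
\[
\big|\{t\leq T:\ z(x,t)>1+AC_0^{j/2}\}\big|\leq CK\theta^{2j}.
\]
Given $p$, choose $\theta$ so small that $C_0^{p/2}\theta^2\leq\frac12$. Summing over these level sets, we obtain $\int_0^Tz(x,t)^p\,dt\leq C(p,K,T)$. As $|a|\leq z^2$ and $p$ is arbitrary, this is the required bound on $a$. The bound on $v$ follows from \eqref{eq:V}. \qed

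\subsection{Proof of Theorem \ref{thm:exist}}
We extract subsequences of $\eps\to0$ without relabelling them, using a diagonal argument over $T\in\N$.

\medskip
\noindent\textbf{Step 1: compactness of the mobile species.} We use a logarithmic version of the truncation in \cite{Fis15}. Let $\chi\in C^\infty(\R;[0,1])$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Write $|a|_1=\sum_ia_i$. For $M\geq e+\max_{\overline\Omega}|a_0|_1$, set
\[
\varphi_i(a)=M+(a_i-M)\,\chi\Big(\frac{\log|a|_1}{\log M}\Big).
\]
The map $\varphi:\R^m_+\to\R^m_+$ is the identity for $|a|_1\leq M$ and is constant for $|a|_1\geq M^2$. It satisfies $|\varphi(a)|_1\geq M$ for $|a|_1\geq M$, and $|a|_1|D^2\varphi(a)|\leq C/\log M$. For $b^\eps=\varphi(a^\eps)$ we have
\begin{equation}\label{eq:trunc}
\partial_tb_i^\eps=\operatorname{div}j_i^\eps+s_i^\eps+\varrho_i^\eps,\qquad j_i^\eps\cdot\nu|_{\partial\Omega}=0,
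\end{equation}
where
\[
j_i^\eps=\sum_kd_k\partial_k\varphi_i(a^\eps)\nabla a_k^\eps,\qquad s_i^\eps=\sum_k\partial_k\varphi_i(a^\eps)f_k^\eps(u^\eps),\qquad |\varrho_i^\eps|\leq\frac{C\,\Gamma^\eps}{\log M}.
\]
Fix $M$. By Lemma \ref{lem:aux} and \eqref{eq:G}, $b^\eps$ is bounded in $L^2(0,T;H^1(\Omega))$, $j^\eps$ is bounded in $L^2(\Omega_T)$, and $|s^\eps|\leq C(M)(1+V^\eps)$ is uniformly integrable. Thus $\partial_tb^\eps$ is bounded in $L^1(0,T;H^l(\Omega)')$ for large $l$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim87}, $b^\eps$ is relatively compact in $L^2(\Omega_T)$.

Moreover, $\norm{a^\eps-b^\eps}_{L^1(\Omega_T)}\leq C(T)/M$ by \eqref{eq:dual}. Hence $a^\eps\to a$ in $L^1(\Omega_T)$ and a.e., and $\nabla\sqrt{a^\eps}\rightharpoonup\nabla\sqrt a$ in $L^2(\Omega_T)$.

\medskip
\noindent\textbf{Step 2: the immobile species.} Let $x\in\Omega_{K,\eps}\cap\Omega_{K,\eps'}$. Recall that $f$ is a polynomial and that $|f^\eps-f|\leq\eps|f|^2$. Proposition \ref{prop:fibre} therefore gives, at the point $x$,
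\[
|\partial_t(v^\eps-v^{\eps'})|\leq\Theta(t)\big(|v^\eps-v^{\eps'}|+|a^\eps-a^{\eps'}|+\eps+\eps'\big),\qquad\norm{\Theta}_{L^2(0,T)}\leq C(K,T).
\]
By Gronwall's lemma,
\[
\sup_{t\leq T}|v^\eps-v^{\eps'}|(x,t)\leq C(K,T)\Big(\big\|(a^\eps-a^{\eps'})(x,\cdot)\big\|_{L^2(0,T)}+\eps+\eps'\Big).
\]
By \eqref{eq:dual} and Vitali's theorem, $a^\eps\to a$ in $L^2(\Omega_T)$. Since $K$ is arbitrary, $x\mapsto v^\eps(x,\cdot)\in C([0,T])$ is a Cauchy sequence in measure. Along a subsequence and for a.e.\ $x$, we thus have $v^\eps(x,\cdot)\to v(x,\cdot)$ uniformly and $a^\eps(x,\cdot)\to a(x,\cdot)$ a.e.\ on $[0,T]$.

The set of points that lie in $\Omega_{K,\eps}$ for infinitely many $\eps$ has measure at least $1-C(T)/K$. So almost every $x$ has this property for some $K$. Along the corresponding values of $\eps$, $u^\eps(x,\cdot)$ is bounded in every $L^p(0,T)$ with $p<\infty$. Fatou's lemma gives \eqref{eq:fibre}, and Vitali's theorem gives \eqref{eq:ode}.

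\medskip
\noindent\textbf{Step 3: dissipativity.} We have $h^\eps\leq C(1+g^\eps+W^\eps)$, which is uniformly integrable by \eqref{eq:dual}. Hence $u^\eps$, $h^\eps$ and $g^\eps$ converge in $L^1(\Omega_T)$ and, along a subsequence, in $L^1(\Omega)$ for a.e.\ $t$. Now \eqref{eq:E1} and \eqref{eq:E2} follow. For the term with $D$ we use the weak convergence of $\nabla\sqrt{a^\eps}$, the lower semicontinuity of $R$ and Fatou's lemma.

\medskip
\noindent\textbf{Step 4: the renormalised equation.} Define $b$, $j$ and $s$ as in Step 1, with $u$ and $f$ in place of $u^\eps$ and $f^\eps$. Then $b^\eps\to b$ in $L^2(\Omega_T)$, $j^\eps\rightharpoonup j$ in $L^2(\Omega_T)$, and $s^\eps\to s$ in $L^1(\Omega_T)$. For $t<0$, extend $b^\eps$ and $b$ by $a_0$, and all other terms by zero. Write $[F]_\tau(t)=\tau^{-1}\int_{t-\tau}^tF$. Averaging \eqref{eq:trunc} in time and letting $\eps\to0$, we obtain
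\[
\Big|\int_{\Omega_T}\big(\partial_t[b_i]_\tau\,\zeta+[j_i]_\tau\cdot\nabla\zeta-[s_i]_\tau\,\zeta\big)\Big|\leq\frac{C\norm{\zeta}_{L^\infty}}{\log M}
\]
for all bounded $\zeta\in L^2(0,T;H^1(\Omega))$.

Let $\xi$ and $\psi$ be as in Definition \ref{def:sol}, with $\psi=0$ for $t\geq T$. Take $\zeta=\psi\,\partial_i\xi([b]_\tau)$ and sum over $i$. The first term becomes $-\iint\xi([b]_\tau)\partial_t\psi-\int_\Omega\xi(a_0)\psi(0)$. As $\tau\to0$ along a subsequence, $[b]_\tau\to b$ in $L^2(0,T;H^1(\Omega))$ and boundedly a.e. Also $[j]_\tau\to j$ in $L^2(\Omega_T)$ and $[s]_\tau\to s$ in $L^1(\Omega_T)$. We may therefore pass to the limit in every term.

Finally, let $M$ be so large that $\xi$ is constant on $\{|a|_1\geq M/2\}$. Then $\xi(b)=\xi(a)$ and $\partial_i\xi(b)=\partial_i\xi(a)$. On $\{|a|_1<M\}$ we have $j_i=d_i\nabla a_i$ and $s_i=f_i(u)$. Outside this set, $\psi\,\partial_i\xi(a)$ and its gradient vanish a.e. Thus \eqref{eq:ren} holds up to an error of at most $C(\xi,\psi)/\log M$. Letting $M\to\infty$ completes the proof. \qed

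\section{Segregation and extinction: Proof of Theorem \ref{thm:fail}}\label{sec:fail}
In this section capital letters name species, and the corresponding small letters are their concentrations. In particular, $a$ is now a scalar.

\subsection{The network and the data}
The species $A,Z_1,Z_2$ are mobile, with diffusion coefficients that we call $d,d_1,d_2$. The species $P,Q,C,W,B_1,B_2,Y_1,Y_2$ are immobile. Extinction is caused by the reactions
\begin{equation}\label{eq:core}
\begin{gathered}
P+Q+2W\rev4A,\qquad 3C+W\rev4A,\\
C+6X+3W\rev6X+4A,\qquad A+C+X+5W\rev C+7X\qquad(X=P,Q).
\end{gathered}
\end{equation}
The solvent $W$ is included only to conserve mass. To exclude constant boundary equilibria, we add
\begin{equation}\label{eq:extra}
\begin{gathered}
B_j+Y_j\rev4A,\qquad Z_j\rev B_j+4A\qquad(j=1,2),\\
Y_1+Y_2+X\rev Y_1+Y_2+A\qquad(X=P,Q,C,W).
\end{gathered}
\end{equation}
All rate constants equal one, so the network is detailed balanced at $(1,\dots,1)$. The reactions conserve
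\[
\mathfrak m=a+p+q+c+w+\sum_j(2b_j+2y_j+6z_j),\qquad \ell_j=y_j-b_j-z_j\quad(j=1,2).
\]
The eight reaction vectors of \eqref{eq:extra} are linearly independent, so these three laws span $S^\perp$. Every non-trivial combination of them involves $a$, $z_1$ or $z_2$. Hence $\LL=\{0\}$.

With the abbreviations
\begin{gather*}
r_1=pqw^2-a^4,\qquad r_2=c^3w-a^4,\qquad r_3=(p^6+q^6)(cw^3-a^4),\\
r_P=c(apw^5-p^7),\qquad r_Q=c(aqw^5-q^7),\\
s_j=b_jy_j-a^4,\qquad s_j'=z_j-b_ja^4,\qquad \eps=y_1y_2,
\end{gather*}
the system reads
\begin{equation}\label{eq:example}
\begin{cases}
\partial_ta-d\Delta a=4(r_1+r_2+r_3)-r_P-r_Q+4\sum_j(s_j+s_j')\\
\hspace{3cm}+\,\eps(p+q+c+w-4a),\\
\partial_tp=-r_1+6r_P+\eps(a-p),\\
\partial_tq=-r_1+6r_Q+\eps(a-q),\\
\partial_tc=-3r_2-r_3+\eps(a-c),\\
\partial_tw=-2r_1-r_2-3r_3-5(r_P+r_Q)+\eps(a-w),\\
\partial_ty_j=-s_j,\qquad\partial_tb_j=-s_j+s_j',\qquad\partial_tz_j-d_j\Delta z_j=-s_j'.
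\end{cases}
\end{equation}

Fix $\gamma_0\in C^\infty(\overline\Omega)$ with $|\gamma_0|\leq\frac34$, equal to $-\frac34$ and to $\frac34$ on two opposite faces of a closed cube in $\Omega$. Fix non-negative $\omega_1,\omega_2\in C_c^\infty(\Omega)$ with disjoint supports and unit integrals, and put $\beta_j=5\omega_j-3$. Then
\[
\min\{\beta_1,\beta_2\}\equiv-3,\qquad\int_\Omega\beta_j\,dx=2.
\]
The system is autonomous, so we may prescribe the data at a large time $T$. We take strictly positive $C^1$ data such that, on $\overline\Omega$,
\begin{equation}\label{eq:data}
\begin{gathered}
a<T^{-2/3},\qquad \tfrac12T^{-1/2}<c<T^{-1/2},\qquad |w-1|<T^{-1},\qquad z_j<T^{-3},\\
b_jy_j<T^{-2},\qquad|y_j-b_j-\beta_j|<1,\\
pq<T^{-2},\qquad\norm{\gamma-\gamma_0}_{C^1}<\tfrac18,\quad\text{where }\gamma=T^{1/6}(p-q)|_{t=T}.
\end{gathered}
\end{equation}
These conditions define an open set. It is not empty, because any smooth difference and any positive constant product are realised by a pair of smooth positive functions.

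Below, $K$ and $k$ denote positive constants that depend only on $\Omega$, $d$, $\gamma_0$ and the $\beta_j$. They do not depend on $T$ or on the datum. We have $|\gamma|<1$ and $|\nabla\gamma|\leq K$. On each segment that joins the two faces of the cube perpendicularly, $\gamma$ passes from below $0$ to above $\frac12$. Fubini's theorem therefore gives
\begin{equation}\label{eq:layer}
|\{x:\ \sigma/2\leq\gamma(x)\leq\sigma\}|\geq k\sigma\qquad\text{for }0<\sigma\leq\tfrac12.
\end{equation}

\subsection{The decay estimates}
\begin{proposition}\label{prop:decay}
If $T$ is large enough, every solution of \eqref{eq:example} with data \eqref{eq:data} is global and bounded. For $t\geq T$ it satisfies
\[
a\leq Kt^{-2/3},\qquad c\leq t^{-1/2},\qquad pq+b_jy_j+y_1y_2+z_j\leq Kt^{-2}.
\]
The time derivatives of the immobile concentrations are bounded in modulus by $Kt^{-11/10}$. Moreover, $p-q=\vartheta(x,t)\,T^{-1/6}\gamma(x)$ with $\frac12\leq\vartheta\leq2$.
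\end{proposition}

We will use the following comparison twice.

\begin{lemma}\label{lem:product}
Let $\xi,\zeta$ be positive $C^1$ functions on $[T,T^*)$, and let $\pi=\xi\zeta$. If $\pi(T)<T^{-2}$ and
\[
\pi'\leq(\xi+\zeta)\big(t^{-2}-\tfrac12\pi\big)+\pi/t,
\]
then $\pi<16t^{-2}$ on $[T,T^*)$.
\end{lemma}

\begin{proof}
At a first time of equality we would have $\xi+\zeta\geq2\sqrt\pi=8/t$. Hence $\pi'\leq-56t^{-3}+16t^{-3}<(16t^{-2})'$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Put $\Lambda=4+\max_j\norm{\beta_j}_{L^\infty}$. Let $[T,T^*)$ be the maximal interval on which the solution exists and satisfies
\begin{equation}\label{eq:boot}
a\leq t^{-3/5},\quad|w-1|\leq\tfrac1{10},\quad p,q\leq1,\quad b_j,y_j\leq\Lambda,\quad|y_j-b_j-\beta_j|\leq2.
\end{equation}
For large $T$ these inequalities are strict at $t=T$, so $T^*>T$. We will improve each of them on $[T,T^*)$, always assuming that $T$ is sufficiently large. Note that $\frac12\leq w^i\leq2$ for $1\leq i\leq5$.

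\medskip
\noindent\textbf{Step 1: the reactions \eqref{eq:extra} are negligible.} Since $\partial_tz_j-d_j\Delta z_j+z_j\leq\Lambda t^{-12/5}$, the maximum principle gives $z_j\leq2\Lambda t^{-12/5}$. Thus $a^4+z_j\leq t^{-2}$. Also
\[
\partial_t(b_jy_j)\leq(b_j+y_j)(a^4+z_j-b_jy_j),
\]
so Lemma \ref{lem:product} gives $b_jy_j\leq16t^{-2}$. Next, $|\partial_t(y_j-b_j)|=|s_j'|\leq Kt^{-12/5}$. It follows that
\[
|y_j-b_j-\beta_j|\leq\tfrac32,\qquad\max\{b_j,y_j\}\leq|y_j-b_j|+4/t\leq\Lambda-1.
\]
At each point there is an index $j$ with $\beta_j=-3$. For this index $b_j\geq1$, and so $y_j\leq16t^{-2}$. Therefore
\[
\eps=y_1y_2\leq Kt^{-2}.
\]

\noindent\textbf{Step 2: upper bounds for $c$ and $pq$.} The equation for $c$ now gives
\begin{equation}\label{eq:c}
\partial_tc\leq-\tfrac32c^3-\tfrac12(p^6+q^6)c+Kt^{-12/5}.
\end{equation}
Comparing with $t^{-1/2}$, and also integrating \eqref{eq:c}, we obtain
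\begin{equation}\label{eq:c2}
c\leq t^{-1/2},\qquad ac\leq t^{-11/10},\qquad\int_T^{T^*}(p^6+q^6)c\,dt\leq KT^{-1/2}.
\end{equation}
Furthermore,
\[
\partial_t(pq)\leq(p+q)(a^4+\eps a-w^2pq)+12acw^5pq.
\]
Here $a^4+\eps a\leq t^{-2}$ and $12acw^5\leq1/t$. Lemma \ref{lem:product} yields $pq\leq16t^{-2}$.

\medskip
\noindent\textbf{Step 3: the interface does not move.} Subtracting the equations for $p$ and $q$, we find
\[
\partial_t(p-q)=\Big(6acw^5-6c\sum_{i=0}^6p^iq^{6-i}-\eps\Big)(p-q).
\]
By \eqref{eq:c2}, the $L^1(T,T^*)$ norm of the coefficient is at most $KT^{-1/10}\leq\log2$. This proves the assertion about $\vartheta$. With $\rho(x)=T^{-1/6}|\gamma(x)|$, it follows that
\begin{equation}\label{eq:rho}
\tfrac12\rho\leq\max\{p,q\}\leq2\rho+4/t\leq\tfrac12.
\end{equation}

\noindent\textbf{Step 4: the catalyst lives where $\rho\lesssim t^{-1/6}$.} We first show that
\begin{equation}\label{eq:leak}
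(p^6+q^6)c\leq Kt^{-3/2}.
\end{equation}
By \eqref{eq:rho} and \eqref{eq:c2}, it suffices to bound $\mu c$, where $\mu=\rho^6/128$. If $t\leq2T$, then $\mu\leq1/T\leq2/t$, and the bound follows from $c\leq t^{-1/2}$. If $t>2T$, we integrate $\partial_tc\leq-\mu c+Kt^{-12/5}$ over $(t/2,t)$ and obtain
\[
\mu c(t)\leq\mu e^{-\mu t/2}(t/2)^{-1/2}+Kt^{-12/5}\leq Kt^{-3/2}.
\]

In the other direction, we claim that
\begin{equation}\label{eq:alive}
c(x,t)\geq kt^{-1/2}\qquad\text{if }\rho(x)\leq t^{-1/6}.
\end{equation}
Indeed, $\partial_tc\geq-6c^3-\theta c$ with $\theta=2(p^6+q^6)+\eps$. For such $x$, \eqref{eq:rho} gives $\int_T^t\theta\leq K$. Since $\partial_t(c^{-2})\leq12+2\theta c^{-2}$ and $c^{-2}(T)\leq4T$, Gronwall's lemma gives $c^{-2}(t)\leq Kt$.

\medskip
\noindent\textbf{Step 5: absorption of $A$.} Let $\alpha=cw^5(p+q)$, so that $0\leq\alpha\leq4t^{-1/2}$. By Steps 1 and 2 and by \eqref{eq:leak}, every positive term in the equation for $a$ is at most $Kt^{-3/2}$. Hence
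\begin{equation}\label{eq:a}
\partial_ta-d\Delta a+\alpha a\leq Kt^{-3/2}.
\end{equation}
Apply \eqref{eq:layer} with $\sigma=\frac12(T/t)^{1/6}$. It shows that $\frac14t^{-1/6}\leq\rho\leq\frac12t^{-1/6}$ on a set of measure at least $kt^{-1/6}$. On this set $\alpha\geq kt^{-1/2}t^{-1/6}$, by \eqref{eq:rho} and \eqref{eq:alive}. Therefore
\begin{equation}\label{eq:alpha}
\int_\Omega\alpha(x,t)\,dx\geq kt^{-5/6}.
\end{equation}

Fix $t\geq T$ with $t+2<T^*$. Let $\zeta$ solve $\partial_s\zeta-d\Delta\zeta+\alpha\zeta=0$ with Neumann conditions and $\zeta(t)=1$. Then $\frac12\leq\zeta\leq1$ on $[t,t+2]$. As $\Omega$ is connected, the Neumann heat kernel has a positive lower bound for times in $[1,2]$. Duhamel's formula and \eqref{eq:alpha} give
\[
\zeta(t+2)\leq1-\int_t^{t+1}e^{(t+2-s)d\Delta}(\alpha\zeta)(s)\,ds\leq1-kt^{-5/6}.
\]
Write $M(t)=\norm{a(t)}_{L^\infty(\Omega)}$. By \eqref{eq:a} and the comparison principle, $a(s)\leq M(t)\zeta(s)+K(s-t)t^{-3/2}$. Thus
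\[
M(t+2)\leq(1-kt^{-5/6})M(t)+2Kt^{-3/2}.
\]
With these values of $k$ and $K$, put $K_1=\max\{1,4K/k\}$. If $M(t)\leq K_1t^{-2/3}$, then
\[
M(t+2)\leq K_1\big(t^{-2/3}-\tfrac k2t^{-3/2}\big)\leq K_1\big(t^{-2/3}-\tfrac43t^{-5/3}\big)\leq K_1(t+2)^{-2/3}.
\]
By induction, $M(t)\leq K_1t^{-2/3}$ at all times $t=T+2i<T^*$. During the next two units of time, $M$ grows by at most $2Kt^{-3/2}$, again by \eqref{eq:a}. Hence
\[
a\leq Kt^{-2/3}\leq\tfrac12t^{-3/5}\qquad\text{on }[T,T^*).
\]

\noindent\textbf{Step 6: conclusion.} The preceding bounds show that $r_1,r_2,r_3,r_P,r_Q,s_j,s_j'$ and $\eps$ are all at most $Kt^{-11/10}$ in modulus. So are the time derivatives of the immobile concentrations. In particular, $|w-1|\leq KT^{-1/10}\leq\frac1{20}$. Every inequality in \eqref{eq:boot} has now been improved, and the solution is bounded on $[T,T^*)$. Therefore $T^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
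Take $T$ as in Proposition \ref{prop:decay} and data satisfying \eqref{eq:data}.

(i) Since $\LL=\{0\}$, the equilibrium $u_\infty$ is constant. Let $\bar{\mathfrak m}$ and $\bar\ell_j$ be the integrals of $\mathfrak m$ and $\ell_j$ for the datum. By \eqref{eq:data} and positivity,
\[
\bar\ell_j>1-T^{-3}>0,\qquad\bar{\mathfrak m}>2(\bar\ell_1+\bar\ell_2).
\]
A constant equilibrium in $\CC$ balances every reaction and has $y_j\geq\bar\ell_j>0$. The last line of \eqref{eq:extra} then gives $p=q=c=w=a$. If $a=0$, the first line gives $b_j=z_j=0$. This would imply $\bar{\mathfrak m}=2(\bar\ell_1+\bar\ell_2)$, which is false. Hence $a>0$, all components are positive, and the equilibrium is $u_\infty$.

(ii) By Proposition \ref{prop:decay} the solution converges uniformly, since $t^{-11/10}$ is integrable at infinity. The limit belongs to $\CC$ and satisfies
\[
a=z_j=c=pq=b_jy_j=y_1y_2=0.
\]
All reaction rates vanish there, so the limit is an equilibrium. In it, $p>0$ exactly on $\{\gamma>0\}$ and $q>0$ exactly on $\{\gamma<0\}$. It is therefore not constant.
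\end{proof}

\begin{remark}\label{rem:four}
Delete $W$ from \eqref{eq:core} and omit \eqref{eq:extra}. What remains is the detailed balanced network
\[
P+Q\rev4A\rev3C,\qquad C+6X\rev6X+4A,\qquad A+C+X\rev C+7X\qquad(X=P,Q),
\]
in which only $A$ diffuses. Its only positive equilibrium is $(1,1,1,1)$. Steps 2--6 apply with $w\equiv1$ and $\eps\equiv0$. They show that $A$ and $C$ die out for an open set of strictly positive data.
\end{remark}

\section{Final Remarks}\label{sec:remarks}
Theorems \ref{thm:conv} and \ref{thm:fail} locate an obstruction to the indirect diffusion effect which no a priori upper bound can remove. For the network of Section \ref{sec:fail}, the solutions are bounded and $R(a_\infty,\cdot)$ has no zero with a vanishing component. So (C) holds on their range, and (U) is the only hypothesis of Theorem \ref{thm:conv} that fails. It fails only through equilibria that are not constant.

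We leave the following questions open.
\begin{itemize}
\item \emph{Do global solutions exist without \eqref{eq:G}?} Theorem \ref{thm:conv} applies to every network. Our construction, however, needs a growth restriction when the immobile species are not confined by a pointwise conservation law. We also make no claim of uniqueness for renormalised solutions.
\item \emph{Can extinction occur with only one immobile species, or with bimolecular reactions?} Our smallest example has three immobile species and reactions of high order.
\item \emph{Can the rate in \eqref{eq:exp} be made explicit?} Once the constants in (C) are given, the only non-constructive step is the choice of $\delta$ in Lemma \ref{lem:compact}.
\end{itemize}

\end{document}
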